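\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{\large\textbf{THE CLASSIFICATION OF LINEAR, ALGEBRAIC, AND FROBENIUS FLOCK CHARACTERISTIC SETS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all triples of sets which occur as the linear, algebraic, and
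Frobenius flock characteristic sets of a single matroid. When characteristic~$0$
does not occur, the only constraints are that the three sets are nested, the
first is finite, and the other two are recursively enumerable. Every possible
triple is attained in rank~$3$.

In particular, every finite or cofinite set of primes is a Frobenius flock
characteristic set, which answers a question of Cartwright and Varghese. It also
follows that Frobenius flock representability is undecidable. The main step is an
encoding of integer arithmetic by equations in a finite field with three unknown
automorphisms.
\end{abstract}

\section{Introduction}

A matroid can be represented over a field in several ways. In a linear
representation its elements are vectors, and independence is linear independence.
In an algebraic representation they lie in an extension field, and independence
is algebraic independence. In positive characteristic there are also the
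Frobenius flock representations of Bollen, Draisma, and Pendavingh~\cite{BDP}.
These are families of vector spaces modeled on the tangent spaces of the
Frobenius twists of a variety. Recording the characteristics in which a
matroid~$M$ has a representation of each kind gives its linear, algebraic, and
flock characteristic sets
\[
\chi_L(M),\ \chi_A(M)\subseteq\PP\cup\{0\},\qquad \chi_F(M)\subseteq\PP,
\]
where $\PP$ is the set of primes. The following relations among them are known.
\begin{enumerate}
\item[(R1)] The set $\chi_L(M)$ is cofinite if it contains $0$, and finite
otherwise~\cite{Rado,Vamos}.
\item[(R2)] We have $\chi_L(M)\subseteq\chi_A(M)$, and $0\in\chi_A(M)$ implies
$0\in\chi_L(M)$~\cite{Ingleton}.
\item[(R3)] We have $\chi_A(M)\cap\PP\subseteq\chi_F(M)$~\cite[Thm.~34]{BDP}.
\item[(R4)] If $0\in\chi_L(M)$, then $\chi_F(M)=\PP$~\cite[Thm.~4]{CV}.
\end{enumerate}
Our main result is that the only further restriction comes from computability.
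A set is recursively enumerable if some algorithm lists its elements.

\begin{thm}\label{thm:main}
Let $C_L,C_A\subseteq\PP\cup\{0\}$ and $C_F\subseteq\PP$. There is a matroid $M$
with
\[
\chi_L(M)=C_L,\qquad \chi_A(M)=C_A,\qquad \chi_F(M)=C_F
\]
if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $0\in C_L\subseteq C_A$, the set $C_L$ is cofinite, and $C_F=\PP$;
\item[(b)] $C_L\subseteq C_A\subseteq C_F$, the set $C_L$ is finite, and $C_A$
and $C_F$ are recursively enumerable.
\end{enumerate}
In both cases $M$ can be taken to be simple and of rank~$3$.
\end{thm}

\noindent The rank cannot be lowered, since a matroid of rank at most $2$ is
linear over every infinite field.

The closest earlier result is due to Cartwright and
Varghese~\cite[Thms.~1 and~3]{CV}, who extended the classification of linear
characteristic sets completed by Kahn~\cite{Kahn}. They constructed the triples
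in~(a). In case~(b) they constructed the pairs $(C_L,C_A)$ with $C_A$ finite or
cofinite, obtaining $C_F=\PP$ when $C_A$ is cofinite. Building on an example of
Evans and Hrushovski~\cite{EH}, they also found algebraic characteristic sets,
defined by congruences, whose densities approximate any
$\alpha\in[0,1]$~\cite[Thm.~2]{CV}. By Theorem~\ref{thm:main}, every computable
$\alpha\in[0,1]$ is attained exactly, for both $\chi_A$ and~$\chi_F$: take the
$n$th prime whenever $\lfloor n\alpha\rfloor>\lfloor(n-1)\alpha\rfloor$.

Much less was known about flock characteristic sets. The examples in~\cite{CV}
are $\PP$, single primes, and the finite sets satisfying an arithmetic condition
of Gordon and Brylawski; see also~\cite{Lindstrom85,Gordon,BDP}. Cartwright and
Varghese asked whether all cofinite sets occur. The following case of
Theorem~\ref{thm:main} shows that they do. Taking $C=S$, it also removes the
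Gordon--Brylawski hypothesis from~\cite[Thm.~6]{CV}.

\begin{thm}\label{thm:flock}
Let $S$ be a recursively enumerable set of primes and $C$ a finite subset
of~$S$. There is a simple matroid $M$ of rank $3$ with $\chi_L(M)=C$ and
$\chi_A(M)=\chi_F(M)=S$.
\end{thm}

Computability has entered the subject in other recent work. Chen, Li, and
Wang~\cite{CLW} showed that the characteristic sets for representations over
arbitrary division rings are the finite sets of primes and the sets containing
$0$ whose complement is recursively enumerable. Boege and Yashfe~\cite{BY} proved
that algebraicity of matroids is undecidable. Frobenius flocks were introduced as
a linear-algebraic test for algebraicity. Our construction shows that this test
is itself undecidable, and that algebraicity remains undecidable among the
matroids which pass it.

\begin{thm}\label{thm:undecidable}
Fix a prime $p$. No algorithm decides whether a matroid of rank $3$ has a
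Frobenius flock representation in characteristic~$p$. No algorithm decides, given
a matroid $M$ of rank $3$ with $\chi_F(M)=\PP$, whether $M$ is algebraic in
characteristic~$p$. Both statements remain true when the characteristic is not
specified.
\end{thm}

A flock retains only the leading terms $aF^n$ of the coordinates of a
configuration. It can therefore impose polynomial equations on field elements,
and it can say that two tuples differ by some power of Frobenius. In
Section~\ref{sec:frob} we show that such conditions are enough to define any
recursively enumerable set of characteristics. Section~\ref{sec:leading} makes
the description by leading terms precise and proves that the conditions in
Theorem~\ref{thm:main} are necessary. Section~\ref{sec:matroids} converts
equations into matroids, and Section~\ref{sec:flock} proves
Theorem~\ref{thm:flock}. In Section~\ref{sec:separate} we shrink the algebraic
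characteristic set without changing the other two, and deduce
Theorems~\ref{thm:main} and~\ref{thm:undecidable}.

\section{Equations with Frobenius automorphisms}\label{sec:frob}

A \emph{difference system} is a finite set of polynomial equations, with integer
coefficients, in unknowns $x_j$ and expressions $\sigma_i(x_j)$, where the
$\sigma_i$ are unknown automorphisms. A solution in a perfect field of
characteristic $p$ is a \emph{Frobenius solution} if every $\sigma_i$ is an
integer power of $\Frob\colon x\mapsto x^p$. A solution in any field is
\emph{untwisted} if every $\sigma_i$ is the identity. The goal of this section is
the following.

\begin{prop}\label{prop:difference}
Let $S\subseteq\PP$ be recursively enumerable and let $C\subseteq S$ be finite.
There is a difference system $\Sigma$ with the following properties.
\begin{enumerate}
\item If $p\in S$, then $\Sigma$ has a Frobenius solution in $\Fbar$, which can
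be chosen untwisted if $p\in C$.
\item If $\Sigma$ has a Frobenius solution in characteristic $p$, then $p\in S$.
\item If $\Sigma$ has an untwisted solution in a field, then the characteristic
of that field is in~$C$.
\end{enumerate}
\end{prop}

We will represent an integer $n$ by a power $y^n$. The point is to recognize
these powers, and to substitute other values for $y$, using a number of equations
which does not depend on~$n$.

Given commuting automorphisms $\sigma,\tau$ of a field $K$, write $K^\tau$ for
the fixed field of $\tau$ and $k$ for the field fixed by both. Consider the
following conditions on $\theta,\zeta,y\in K$:
\begin{equation}\label{eq:base}
\begin{gathered}
\sigma(\theta)=\theta,\qquad \tau(\theta)=\theta+1,\\
\zeta\in k\setminus\{1\},\qquad y\in K^\tau\setminus\{0\},\qquad \sigma(y)=\zeta y.
\end{gathered}
\end{equation}
Let $\Ev(u,a,b)$ be the statement that $u\in K^\tau$, that $a,b\in k$, and that
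\[
y(u-b)=(y-a)(\sigma(h)-h)\quad\text{for some }h\in K^\tau.
\]
All of these conditions can be written as difference systems, since an element is
non-zero exactly when it has an inverse.

\begin{lem}\label{lem:eval}
Let $\sigma,\tau$ be powers of Frobenius on $K=\Fbar$, assume~\eqref{eq:base},
and let $d\ge2$ be the multiplicative order of~$\zeta$.
\begin{enumerate}
\item If $f\in k[T]$ has degree less than $d$ and $a,b\in k$, then
$\Ev(f(y),a,b)$ holds if and only if $b=f(a)$.
\item If $\Ev(u,1,1)$ holds and $\sigma(u)=\eta u$ with $\eta\in k$, then $u=y^n$
for an integer $0\le n<d$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W=\{\sigma(h)-h: h\in K^\tau\}$, which is a $k$-subspace of $K^\tau$. We
claim that $W\cap k=0$. Otherwise there is an $h$ with $\sigma(h)=h+1$ and
$\tau(h)=h$. Then $\sigma$ and $\tau$ act on
$(h+\FF_p)\times(\theta+\FF_p)$ as the translations by $(1,0)$ and $(0,1)$. The
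group which they generate thus has $(\ZZ/p)^2$ as a quotient. This is impossible,
because it is a subgroup of the cyclic group generated by $\Frob$.

If $g\in K^\tau$ satisfies $\sigma(g)=\mu g$ with $\mu\in k\setminus\{1\}$, then
$g\in W$, as we see by taking $h=g/(\mu-1)$. In particular, $y^i\in W$ when
$d\nmid i$, whereas $y^d$ is a non-zero element of~$k$. Since $y\notin k$, the
equation in $\Ev(u,a,b)$ says that $y(u-b)/(y-a)\in W$. For $a\in k$ we have
\begin{equation}\label{eq:geometric}
(y^d-a^d)\,\frac{y}{y-a}=y^d+ay^{d-1}+\dots+a^{d-1}y\equiv y^d\pmod W,
\end{equation}
and so $y/(y-a)\notin W$. On the other hand, $y(f(y)-f(a))/(y-a)$ is a $k$-linear
combination of $y,\dots,y^{d-1}$, and lies in~$W$. Therefore $\Ev(f(y),a,b)$ is
equivalent to $(f(a)-b)\,y/(y-a)\in W$, which proves the first statement.

For the second, multiply $y(u-1)/(y-1)\in W$ by $(y^d-1)/y^d\in k$.
By~\eqref{eq:geometric}, this gives
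\[
u+uy^{-1}+\dots+uy^{-(d-1)}\equiv1\pmod W.
\]
The term $uy^{-i}$ is in $W$ unless $\eta=\zeta^i$. As $1\notin W$, we must have
$\eta=\zeta^n$ for some $0\le n<d$, and this $n$ is unique. Then $uy^{-n}-1$ lies
in $W\cap k=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:difference}]
By the theorem of Davis, Putnam, Robinson, and
Matiyasevich~\cite{Matiyasevich,Davis}, every recursively enumerable set of
natural numbers is Diophantine. Naming intermediate results, we get finitely many
equations of the forms
\[
n_i=1,\qquad n_i+n_j=n_l,\qquad n_in_j=n_l
\]
such that $S$ is the set of values of $n_0$ in their non-negative integer
solutions.

We define a difference system $\Sigma_0$ with three automorphisms
$\sigma,\tau,\rho$. It consists of~\eqref{eq:base}, the conditions
\begin{gather}
\lambda\in k\setminus\{0\},\qquad \rho(\zeta)=\zeta,\qquad
\rho(\lambda)=\zeta\lambda,\label{eq:lambda}\\
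\eta_i\in k,\quad \sigma(u_i)=\eta_iu_i,\quad \Ev(u_i,1,1),\quad
\Ev(u_i,\lambda,\lambda_i)\qquad\text{for each }i,\label{eq:powers}\\
(y-1)w=u_0-1,\qquad \Ev(w,1,0),\label{eq:char}
\end{gather}
and one condition for each integer equation. For the three forms above, these are
respectively
\begin{equation}\label{eq:arith}
\lambda_i=\lambda,\qquad \lambda_i\lambda_j=\lambda_l,\qquad
\Ev(u_j,\lambda_i,\lambda_l).
\end{equation}

Suppose that $\Sigma_0$ has a Frobenius solution in characteristic~$p$. Once the
three powers of Frobenius are fixed, $\Sigma_0$ is a polynomial system over
$\FF_p$ in suitable $p$-power roots of the unknowns. By the Nullstellensatz, we
may assume that the solution is in~$\Fbar$. Lemma~\ref{lem:eval}
and~\eqref{eq:powers} give integers $0\le n_i<d$ with $u_i=y^{n_i}$ and
$\lambda_i=\lambda^{n_i}$. By~\eqref{eq:arith} and the same lemma, the $n_i$
satisfy the integer equations modulo the multiplicative order $e$ of~$\lambda$.

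On the finite field $\FF_p(\zeta,\lambda)$, the automorphism $\rho$ is
$x\mapsto x^q$ for some positive power $q$ of~$p$. By~\eqref{eq:lambda},
$d$ divides $q-1$ and $\lambda^{q-1}=\zeta$. Hence $d$ also divides $e$, and
\[
e=d\cdot\gcd(e,q-1)\ge d^2.
\]
Both sides of each integer equation lie in $[0,d^2)$, so the equations hold
in~$\ZZ$, and $n_0\in S$. Finally, \eqref{eq:char} gives
$w=1+y+\dots+y^{n_0-1}$, and then $\Ev(w,1,0)$ says that $p$ divides~$n_0$. As
$n_0$ is prime, $p=n_0\in S$.

Conversely, let $p\in S$ and take an integer solution with $n_0=p$. Choose $d$
prime to $p$ and larger than all the~$n_i$. Let $\omega\in\Fbar$ have order $d$,
and put $\zeta=\omega^p$. Choose a finite field $\FF_q$ containing $\omega$, let
$\rho(x)=x^q$, and choose $\lambda$ with $\lambda^{q-1}=\zeta$. Next choose
$\FF_{q'}$ containing $\omega$ and $\lambda$, let $\psi(x)=x^{q'}$, and put
$\sigma=\psi^p$ and $\tau=\psi^d$. Choose $y$ and $\theta$ with
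\[
y^{q'-1}=\omega,\qquad \theta^{q'}-\theta=1/d.
\]
Then \eqref{eq:base} and~\eqref{eq:lambda} hold. By Lemma~\ref{lem:eval}, the
remaining conditions hold with $u_i=y^{n_i}$, $\eta_i=\zeta^{n_i}$,
$\lambda_i=\lambda^{n_i}$, and $w=1+y+\dots+y^{p-1}$.

The system $\Sigma_0$ has no untwisted solution, because
$\tau(\theta)=\theta+1$. Let $\Sigma$ be obtained by multiplying each of its
equations by the product of the primes in~$C$. In a characteristic belonging to
$C$, every assignment solves $\Sigma$. In any other characteristic, $\Sigma$ is
equivalent to $\Sigma_0$. The three properties follow.
\end{proof}

\section{Leading terms of Frobenius flocks}\label{sec:leading}

Let $K$ be a perfect field of characteristic $p$, and let $M$ be a matroid of
rank $r$ on~$E$. For a subspace $V\subseteq K^E$ and $i\in E$, we write
$V\setminus i$ and $V/i$ for the images in $K^{E-i}$ of $V$ and of
$\{a\in V:a_i=0\}$, respectively. A \emph{Frobenius flock} of rank $r$ is a family
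of $r$-dimensional subspaces $V_\alpha\subseteq K^E$, for $\alpha\in\ZZ^E$, such
that
\begin{enumerate}
\item[(LF1)] $V_\alpha/i=V_{\alpha+e_i}\setminus i$,
\item[(LF2)] $V_{\alpha+\one}=\Frob^{-1}(V_\alpha)$,
\end{enumerate}
where the $e_i$ are the unit vectors and $\one$ is their sum. It
\emph{represents} $M$ if the bases of $M$ are exactly the sets $B$ such that some
$V_\alpha$ projects isomorphically onto~$K^B$.

Pendavingh~\cite{Pendavingh} identified flocks with matroids over a skew
hyperfield. We need a form of his result in terms of orthogonal circuits and
cocircuits, in the manner of~\cite{BakerBowler}, and we give a direct proof of it.

Let $\Gamma$ be the group of monomials $aF^n$, with $a\in K^\times$ and
$n\in\ZZ$, multiplied using $Fa=a^pF$. Put $v(aF^n)=n$. A finite family
$(a_jF^{n_j})$ in $\Gamma$ \emph{cancels} if the $a_j$ for which $n_j$ is minimal
add up to zero. This property is unchanged when the family is multiplied, on
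either side, by an element of~$\Gamma$. A pair $(\gamma,\gamma')$ cancels exactly
when $\gamma'=-\gamma$.

For non-empty $C,D\subseteq E$, regard $c\in\Gamma^C$ as a row and
$\xi\in\Gamma^D$ as a column. Given $\alpha\in\ZZ^E$, put
$m=\min_{i\in D}(v(\xi_i)-\alpha_i)$ and $m'=\min_{i\in C}(v(c_i)+\alpha_i)$.
Define non-zero vectors in $K^E$ by
\[
\ini_\alpha(\xi)_i=F^{-\alpha_i}\xi_iF^{-m},\qquad
\ini_\alpha(c)_i=F^{-m'}c_iF^{\alpha_i}
\]
at the indices where the respective minimum is attained, with all other entries
zero.

\begin{defn}
A \emph{leading system} for $M$ over $K$ consists of a row $c^C\in\Gamma^C$ for
each circuit $C$ and a column $\xi^D\in\Gamma^D$ for each cocircuit $D$, such
that:
\begin{enumerate}
\item[(L1)] The family $(c^C_i\xi^D_i)_{i\in C\cap D}$ cancels for all $C$
and~$D$.
\item[(L2)] For each $\alpha\in\ZZ^E$ there is a basis $B$ with the following
property. If $i\in B$ has fundamental cocircuit $D$, then
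$\ini_\alpha(\xi^D)_i\ne0$, and if $i\notin B$ has fundamental circuit $C$, then
$\ini_\alpha(c^C)_i\ne0$.
\end{enumerate}
\end{defn}

Condition (L1) holds if and only if $\ini_\alpha(c^C)$ is orthogonal to
$\ini_\alpha(\xi^D)$ for all $C$, $D$, and~$\alpha$. Indeed, if the supports of
these vectors meet, then they meet exactly in the indices minimizing
$v(c_i^C\xi_i^D)$, so that orthogonality is the same as cancellation. If
$C\cap D\ne\emptyset$, we can make the supports meet by taking
$\alpha_i=v(\xi^D_i)$ on $C\cap D$, very negative on $D-C$, and very positive
on $C-D$.

\begin{prop}\label{prop:leading}
A matroid $M$ has a Frobenius flock representation over $K$ if and only if it has
a leading system over~$K$.
\end{prop}

\begin{proof}
Let $V_\bullet$ represent~$M$. Repeated use of (LF1) shows:
\begin{enumerate}
\item[($*$)] If $a\in V_\alpha$ and $\alpha'\le\alpha$, then replacing $a_i$ by
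$0$ wherever $\alpha_i'<\alpha_i$ gives a vector in~$V_{\alpha'}$.
\end{enumerate}
Fix a cocircuit~$D$. Since $E-D$ contains no basis, the space of vectors in
$V_\alpha$ supported in $D$ is non-zero. By~($*$), it can only shrink when the
coordinates of $\alpha$ outside $D$ increase. Thus, for each $\beta\in\ZZ^D$, it
equals a fixed non-zero space $U_\beta$ for all $\alpha$ which extend $\beta$ and
are sufficiently large outside~$D$.

Among all $\beta$ and all $a\in U_\beta$, choose a pair for which the support $J$
of $a$ is as large as possible. If $i\in D-J$, then (LF1) gives a vector in
$U_{\beta+e_i}$ agreeing with $a$ outside~$i$. By maximality, this vector is~$a$.
Repeating this argument and using~($*$), we find that $a\in V_\alpha$ for every
$\alpha$ which agrees with $\beta$ on~$J$.

Put $\xi_i=F^{\beta_i}a_i$ for $i\in J$. Given any $\alpha$, let
$m=\min_{i\in J}(\beta_i-\alpha_i)$, and let $a'$ agree with $a$ where this
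minimum is attained and vanish elsewhere. By~($*$), $a'\in V_{\alpha+m\one}$, so
(LF2) gives
\[
\ini_\alpha(\xi)=\Frob^m(a')\in V_\alpha.
\]
In particular, every $V_\alpha$ contains a non-zero vector supported in $J$, so
$J$ meets every basis. A cocircuit is minimal with this property, so $J=D$, and we
set $\xi^D=\xi$.

The spaces $V_{-\alpha}^\perp$ satisfy (LF1), they satisfy (LF2) with $\Frob$ in
place of $\Frob^{-1}$, and their bases are those of~$M^*$. Applying the same
argument to them and to a circuit $C$, now with $c^C_i=a_iF^{\beta_i}$, gives a
row with $\ini_\alpha(c^C)\in V_\alpha^\perp$ for all~$\alpha$. This proves (L1).
For (L2), take $B$ such that $V_\alpha$ projects isomorphically onto $K^B$. No
non-zero vector of $V_\alpha$ vanishes on $B$, and no non-zero vector of
$V_\alpha^\perp$ vanishes on $E-B$, so $B$ has the required property.

Conversely, given a leading system, let $V_\alpha$ be the span of the vectors
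$\ini_\alpha(\xi^D)$. By (L1), each $\ini_\alpha(c^C)$ lies in $V_\alpha^\perp$.
For the basis $B$ in (L2), it follows that $V_\alpha$ projects onto $K^B$ and
$V_\alpha^\perp$ projects onto $K^{E-B}$. Hence $\dim V_\alpha=r$. Axiom (LF2)
follows from the formula for $\ini_\alpha(\xi)$.

If $\ini_{\alpha+e_i}(\xi^D)$ has a non-zero entry outside $i$, then setting its
$i$th entry to zero gives $\ini_\alpha(\xi^D)$. Thus
$V_{\alpha+e_i}\setminus i\subseteq V_\alpha/i$. Counting dimensions, equality can
fail only if both $e_i\in V_\alpha^\perp$ and $e_i\in V_{\alpha+e_i}$. Suppose
that $e_i\in V_\alpha^\perp$. Then $i\notin B$, and for the fundamental circuit
$C$ of $i$, the vector $\ini_\alpha(c^C)$ is a multiple of $e_i$, because a vector
of $V_\alpha^\perp$ is determined by its entries outside~$B$. So $i$ is the unique
index minimizing the integers $v(c^C_j)+\alpha_j$, and it still attains the
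minimum when $\alpha_i$ is increased by~$1$. Hence $V_{\alpha+e_i}^\perp$ contains
a vector with non-zero $i$th entry, and $e_i\notin V_{\alpha+e_i}$. This proves
(LF1).

If $V_\alpha$ projects isomorphically onto $K^{B'}$, then $B'$ has $r$ elements,
and it contains no circuit $C$ since
$0\ne\ini_\alpha(c^C)\in V_\alpha^\perp$. So $B'$ is a basis. Every basis $B'$
arises in this way: if $\alpha$ is large on $B'$ and zero elsewhere, its
fundamental cocircuits show that $V_\alpha$ contains $e_i$ for all $i\in B'$.
\end{proof}

\begin{prop}\label{prop:necessary}
The characteristic sets of any matroid satisfy (a) or (b) of
Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
In view of (R1)--(R4), we need only show that $\chi_F(M)$ and $\chi_A(M)\cap\PP$
are recursively enumerable.

Condition (L2) involves only the integers $v(c^C_i)$ and $v(\xi^D_i)$. When these
are given, it is a sentence of Presburger arithmetic, and so it can be decided.
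With the same integers fixed, (L1) is a polynomial system over $\FF_p$ in
$p$-power roots of the coefficients, which are required to be non-zero. By the
Nullstellensatz and Proposition~\ref{prop:leading}, $p\in\chi_F(M)$ if and only if
$M$ has a leading system over a finite field of characteristic~$p$. These can be
enumerated.

A matroid which is algebraic over some field is algebraic over its prime
field~\cite{Lindstrom89}. Hence $p\in\chi_A(M)$ if and only if there is a prime
ideal of $\FF_p[x_i:i\in E]$ whose intersection with $\FF_p[x_i:i\in I]$ is zero
exactly for the independent sets~$I$. For an ideal given by generators, this can
be tested using Gr\"obner bases.
\end{proof}

\section{Matroids from systems of equations}\label{sec:matroids}

We use a version of the von Staudt construction; see~\cite{KPY} for an account of
it over division rings. An \emph{elementary system} $\Phi$ has finitely many
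variables, one of which is called $1$, and a finite non-empty set of equations
$z=x+y$ and $z=xy$. We require that $z$ is a different variable from $x$ and $y$,
and that neither factor of a product is the variable~$1$. A solution in a division
ring always gives that variable the value~$1$. The solution is \emph{strict} if
its values are non-zero and pairwise distinct.

A \emph{leading solution} over a perfect field $K$ of characteristic $p$ assigns
an element $[x]\in\Gamma$ to each variable, so that $[1]=1$, that $[z]=[x][y]$ for
each product, and that $([x],[y],-[z])$ cancels for each sum. Its values need not
be distinct.

\begin{defn}
The simple rank $3$ matroid $M(\Phi)$ has a line $L$ consisting of points $P_0$,
$P_\infty$, and $P_x$ for each variable~$x$. Each equation $z=x+y$ contributes
four further points $A_1,\dots,A_4$ and the lines
\[
A_1A_2P_\infty,\quad A_3A_4P_\infty,\quad A_1A_3P_0,\quad
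A_1A_4P_x,\quad A_2A_3P_y,\quad A_2A_4P_z.
\]
Each equation $z=xy$ contributes five further points $O,B_1,B_2,B_1',B_2'$ and
the lines
\[
OB_1B_2P_0,\quad OB_1'B_2'P_\infty,\quad B_1B_1'P_1,\quad
B_2B_1'P_x,\quad B_1B_2'P_y,\quad B_2B_2'P_z.
\]
All other lines have two points. No two of the listed lines share two points, so
this defines a matroid.
\end{defn}

\begin{lem}\label{lem:staudt}
Let $\Phi$ be an elementary system and $Q$ a division ring.
\begin{enumerate}
\item If $Q$ is infinite and $\Phi$ has a strict solution in $Q$, then $M(\Phi)$
is linear over~$Q$.
\item If $M(\Phi)$ has a Frobenius flock representation over $K$, then $\Phi$ has
a leading solution over~$K$.
\item Suppose that $M(\Phi)$ is represented in a left $Q$-vector space, with the
vectors scaled so that $P_0=X$, $P_\infty=Y$, and $P_x=X+\delta_xY$, where
$\delta_1=1$. Then the $\delta_x$ form a strict solution of~$\Phi$.
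\end{enumerate}
\end{lem}

\begin{proof}
For the first statement, let $L$ lie in the line at infinity of the left affine
plane $Q^2$, where the direction $(a,b)$ has slope $a^{-1}b$, and let $P_x$ be the
point of slope~$x$. The configurations of a sum and of a product are realized by
\begin{gather*}
A_1=(0,0),\quad A_2=(0,-y),\quad A_3=(1,0),\quad A_4=(1,x),\\
O=(0,0),\quad B_1=(1,0),\quad B_2=(x^{-1},0),\quad B_1'=(0,-1),\quad B_2'=(0,-y).
\end{gather*}
Any two affine points of one configuration are on a listed line, so by strictness
there are no extra collinearities within a configuration and~$L$. Now insert the
configurations one at a time, each translated by a vector in~$Q^2$. We need that
no new point is on a line through two old points, and that no old affine point is
on a line through two new points. This excludes finitely many lines of
translation vectors, and these do not cover~$Q^2$.

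For the second statement, take a leading system. For each line $\ell$ not
containing $P_\infty$, let $\xi^\ell$ be the column of the complementary cocircuit,
scaled on the right so that $\xi^\ell(P_\infty)=1$. If $\{i,j,l\}$ is a circuit
with row $c$, and $\ell$ contains $l$ but not $i$ or $j$, then (L1) gives
\[
\xi^\ell(i)\,\xi^\ell(j)^{-1}=-c_i^{-1}c_j,
\]
which does not depend on~$\ell$. In particular, $s(x)=\xi^\ell(P_0)$ is the same
for all lines $\ell\ne L$ through~$P_x$. Put $[x]=s(x)s(1)^{-1}$.

Consider a product $z=xy$, and let $\ell$ be the line $B_iB_j'$. The circuit
$\{P_0,O,B_i\}$ shows that $a_i=\xi^\ell(P_0)\xi^\ell(O)^{-1}$ depends only
on~$i$. The circuit $\{O,P_\infty,B_j'\}$ shows that $b_j=\xi^\ell(O)$ depends
only on~$j$. Thus
\[
s(1)=a_1b_1,\quad s(x)=a_2b_1,\quad s(y)=a_1b_2,\quad s(z)=a_2b_2,
\]
and so $[z]=[x][y]$.

Consider a sum $z=x+y$, and let $\xi^x,\xi^y,\xi^z$ be the columns for the lines
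$A_1A_4$, $A_2A_3$, $A_2A_4$. The circuits $\{A_1,P_\infty,A_2\}$ and
$\{A_3,P_\infty,A_4\}$ give $\xi^y(A_1)=\xi^z(A_1)$ and $\xi^x(A_3)=\xi^z(A_3)$.
Scale the row of the circuit $\{P_0,A_1,A_3\}$ on the left to be $(-1,c_1,c_3)$.
Pairing it with $\xi^x$ and $\xi^y$ gives $s(x)=c_3\xi^z(A_3)$ and
$s(y)=c_1\xi^z(A_1)$. Pairing it with $\xi^z$ then shows that $(-s(z),s(y),s(x))$
cancels, as required.

The same computation proves the third statement. We use $Q^\times$ in place of
$\Gamma$, linear relations as rows, and the values of linear functionals as
columns. Cancellation is replaced by having sum zero, and $s(x)=-\delta_x$. The
solution is strict because $M(\Phi)$ is simple.
\end{proof}

We need a single matroid for all the characteristics in a given set, so we must
prevent accidental equalities between variables. As in proofs of Mn\"ev's
theorem~\cite{Mnev} and in~\cite[Sec.~2]{CV}, we do this with free parameters. Over
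an infinite division ring, finitely many non-zero affine functions
$c+\sum_jr_jc_j$ of parameters $r_j$ can be made non-zero simultaneously. Indeed,
if we choose the $r_j$ in order, each function forbids only one value of the last
parameter which it involves.

To \emph{split} an unknown is to replace it by a sum of three new unknowns. Two of
the summands can be treated as free parameters. Hence, over an infinite division
ring, any list of values can be split so that all the summands are distinct and
avoid a given finite set.

\begin{lem}\label{lem:strict}
Let $\Theta$ be a finite non-empty set of equations of degree at most $2$, with
integer coefficients, in non-commuting unknowns. There is an elementary system
$\Phi$, whose variables are $1$, these unknowns, and some auxiliary variables,
such that:
\begin{enumerate}
\item Every solution of $\Phi$ in a division ring satisfies~$\Theta$.
\item In an infinite division ring, every solution of $\Theta$ whose values are
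distinct from each other and from $0$ and $1$ extends to a strict solution
of~$\Phi$. The auxiliary variables can be made to avoid any given finite set.
\end{enumerate}
\end{lem}

\begin{proof}
We treat each equation separately, with its own auxiliary variables. Write it as
$\sum_{j=1}^l\pm m_j=0$, where the $m_j$ are monomials, possibly repeated. Adding
$1-1$ if necessary, we assume $l\ge2$. If $m_j$ is $1$ or an unknown, introduce
variables $g_j,g_j'$ with $g_j'=g_j+m_j$. If $m_j=xx'$, introduce
$r_j,r_j',g_j,g_j'$ with
\[
r_j'=r_j+x,\qquad g_j=r_jx',\qquad g_j'=r_j'x'.
\]
In both cases $g_j'-g_j=m_j$. Interchange the names $g_j$ and $g_j'$ whenever the
sign of $m_j$ is negative. The equation now reads
\[
g_1+\dots+g_l=g_1'+\dots+g_l'.
\]
We impose it by elementary equations, using a variable for each of
$g_1+\dots+g_j$ and $g_j'+\dots+g_l'$ with $1<j<l$, and one variable for the common
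total. This proves the first property.

For the second, there is one free parameter for each $j$, and every auxiliary
variable is a non-constant affine function of the parameters. The partial sums
and the total involve pairwise different sets of at least two parameters. The
variables which involve only the parameter $r$ of index $j$ are either
$r$ and $r+m_j$, or
\[
r,\qquad r+x,\qquad rx',\qquad rx'+xx'.
\]
These are different functions, because the unknowns are not $0$ or~$1$. A suitable
choice of parameters therefore makes all the auxiliary values distinct, and keeps
them outside any given finite set.
\end{proof}

Given any finite non-empty system $\Theta$ of non-commutative polynomial equations
over $\ZZ$, we may lower its degree to $2$ by naming products, split every unknown,
and apply Lemma~\ref{lem:strict}. We call the result an \emph{elementary form}
of~$\Theta$. If it has a solution in a division ring $Q$, then so does~$\Theta$.
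If $\Theta$ has a solution in an infinite $Q$, then the elementary form has a
strict solution in which all variables other than $1$ avoid any given finite set.

\section{Prescribed flock characteristic sets}\label{sec:flock}

We recall how division rings give algebraic matroids; see~\cite[Sec.~3]{EH}
and~\cite[Secs.~1--2]{BCD}. Let $G$ be a connected one-dimensional algebraic group
over~$\Fbar$. Its endomorphism ring has a division ring of fractions $Q(G)$, and
every matroid which is linear over $Q(G)$ is algebraic over~$\Fbar$. For the
additive group, $Q(G)$ is the division ring $\Fbar(F)$ of fractions of the skew
polynomial ring with $Fa=a^pF$. For the other groups, it is $\QQ$, a quadratic
field, or a quaternion algebra over~$\QQ$.

\begin{prop}\label{prop:system}
Let $S\subseteq\PP$ be recursively enumerable and let $C\subseteq S$ be finite.
There is an elementary system $\Phi_{C,S}$ with the following properties.
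\begin{enumerate}
\item If $p\in S$, then it has a strict solution in $\Fbar(F)$. If $p\in C$, the
solution can be chosen in an infinite commutative subfield.
\item If it has a leading solution in characteristic $p$, then $p\in S$.
\item If it has a strict solution in a commutative field, then the characteristic
of that field is in~$C$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\Sigma$ from Proposition~\ref{prop:difference}. By adding unknowns, we may
assume that each equation either has the form $x'=\sigma_i(x)$, or has degree at
most $2$ and involves no automorphism. Split every unknown. For each of the
resulting summands $a$ and each $i$, replace $\sigma_i(a)$ by a product
$b_{i,a}c_{i,a}$ of two new unknowns. This gives a polynomial system of degree at
most $2$, in whose monomials we fix any order of the factors. Let $\Phi_0$ be the
elementary system given by Lemma~\ref{lem:strict}. We call its variables
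\emph{scalars}.

For each $p\in S$, fix a Frobenius solution of $\Sigma$ in $\Fbar$, untwisted if
$p\in C$. Split its values into distinct summands different from $0$ and~$1$. Then
choose the $c_{i,a}$ one at a time, and put $b_{i,a}=\sigma_i(a)/c_{i,a}$. By
avoiding finitely many values at each step, we keep all these values distinct and
different from $0$ and $1$, and we keep each $c_{i,a}$ different from all the
$\sigma_i(a')$. Extend the result to a strict solution of $\Phi_0$ in~$\Fbar$.
Since $C$ is finite, there is an $n\ge1$ such that every scalar $u$ satisfies
$u^n=1$ in each of the solutions with $p\in C$. If $C$ is empty, take $n=1$.

We obtain $\Phi_{C,S}$ from $\Phi_0$ by adding two kinds of multiplicative
equations. First, we add variables $t_i,g_{i,a},h_{i,a}$ with
\begin{equation}\label{eq:conj}
g_{i,a}=t_ia,\qquad h_{i,a}=c_{i,a}t_i,\qquad g_{i,a}=b_{i,a}h_{i,a}.
\end{equation}
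These express that $t_iat_i^{-1}=b_{i,a}c_{i,a}$. Second, for each scalar $u\ne1$
we add new variables $r_0,\dots,r_n$ and impose
\begin{equation}\label{eq:unit}
r_0\,u\,r_1\,u\cdots u\,r_n=r_n\cdots r_1r_0.
\end{equation}
To make this elementary, we use a variable for each proper initial segment of
length at least $2$ of either side, and one variable for the common product.

Consider a leading solution over~$K$. Applying $v$ to~\eqref{eq:unit} gives
$n\,v([u])=0$, so all scalars take values in~$K^\times$. A family in $K^\times$
cancels only if its sum is zero, so the scalars form an actual solution of
$\Phi_0$ in~$K$. Conjugation by $[t_i]$ acts on $K^\times$ as
$\sigma_i=\Frob^{v([t_i])}$. By~\eqref{eq:conj}, we obtain a Frobenius solution of
$\Sigma$, which proves the second property. Likewise, a strict solution in a
commutative field has $b_{i,a}c_{i,a}=a$ and gives an untwisted solution of
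$\Sigma$, which proves the third.

It remains to extend the solution of $\Phi_0$ chosen for $p\in S$. Write
$\sigma_i=\Frob^{\kappa_i}$, with $\kappa_i=0$ if $p\in C$. If $p\in C$, put
$\epsilon=0$ and $w_u=1$ for each scalar $u\ne1$. Otherwise put $\epsilon=1$ and
choose $w_u\in\Fbar$ with $w_u^{p-1}=u^{-np}$. In both cases
\[
F^\epsilon u^nw_u=w_uF^\epsilon.
\]
Let $\FF_{p^d}$ contain all the scalars and all the~$w_u$, so that $F^d$ commutes
with them. Put $t_i=F^{k_i}$ with $k_i\equiv\kappa_i\bmod d$. For the
equation~\eqref{eq:unit} of $u$, put
\[
r_1=w_uF^{l_{u,1}},\qquad r_j=F^{l_{u,j}}\quad(j\ne1),
\]
where $l_{u,0}\equiv\epsilon$ and $l_{u,j}\equiv0\bmod d$ for $j\ge1$. Then
\eqref{eq:conj} and~\eqref{eq:unit} are satisfied. Choose the exponents $k_i$ and
$l_{u,j}$ to be positive, each larger than the sum of those before it, so that
different sets of exponents have different sums.

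Every variable outside $\Phi_0$ is now a monomial of positive degree in~$F$. Those
of degree $k_i$ are $t_i$, the $\sigma_i(a)t_i$, and the $c_{i,a}t_i$, which are
distinct by our choices. The only other monomials of equal degree are a segment
$r_0u\cdots r_j$ and the following segment $r_0u\cdots r_ju$, which differ because
$u\ne1$. The solution is therefore strict. If $p\in C$, all exponents are
multiples of $d$, and the solution lies in the commutative field
$\FF_{p^d}(F^d)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:flock}}]
Let $M=M(\Phi_{C,S})$. Lemma~\ref{lem:staudt} and Proposition~\ref{prop:system}
give $\chi_L(M)=C$, $S\subseteq\chi_A(M)$, and $\chi_F(M)\subseteq S$. By (R2)
and (R3), $\chi_A(M)\subseteq\chi_F(M)$, so both sets equal~$S$.
\end{proof}

\section{Separating algebraic and flock characteristic sets}\label{sec:separate}

The division ring $\Fbar(F)$ is contained in the division ring $\Fbar((F))$ of
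skew Laurent series. A matroid which is linear over the latter still has a
Frobenius flock representation. Namely, if it is the matroid of a right subspace
$V\subseteq\Fbar((F))^E$, then the reductions modulo $F$ of
$(F^{-\alpha}V)\cap\Fbar[[F]]^E$ form a Frobenius flock which represents
it~\cite[Sec.~3.2]{BCD}. Here $F^{-\alpha}$ is the diagonal matrix with entries
$F^{-\alpha_i}$. The next lemma distinguishes Laurent series from all the rings
$Q(G)$, by equations which do not depend on~$p$.

\begin{lem}\label{lem:series}
For every prime $p$, the system
\[
\Theta_\infty:\qquad ux-xu=1,\qquad wu=(u+u^2)w,\qquad ww'=1
\]
has a solution in $\Fbar((F))$, but has no solution in $Q(G)$ for any connected
one-dimensional group $G$ over~$\Fbar$.
\end{lem}

\begin{proof}
Take $u=F$ and $x=\theta F^{-1}$, where $\theta^p-\theta=1$. Take
$w=\sum_{i\ge0}w_iF^i$, where $w_0=1$ and $w_i-w_i^p=w_{i-1}^{p^2}$ for $i\ge1$,
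and $w'=w^{-1}$. Comparing coefficients shows that this is a solution.

The ring $\Fbar(F)$ is the union of the division rings $\FF_{p^d}(F)$, each
finite-dimensional over the central subfield $\FF_p(F^d)$. So a solution in any
$Q(G)$ would lie in a division algebra of finite dimension over its center~$Z$.
Let $f_j$ be the $j$th iterate of the polynomial $T+T^2$. The elements
$f_j(u)=w^juw^{-j}$ lie in the field $Z(u)$ and are roots of the minimal
polynomial of $u$ over $Z$, so two of them coincide. The $f_j$ are monic of
different degrees, so $u$ is algebraic over the prime field. Its minimal
polynomial $g$ over that field is separable. But $ux-xu=1$ gives
$g'(u)=g(u)x-xg(u)=0$, a contradiction.
\end{proof}

To apply this, we need algebraic representations to give solutions in some
$Q(G)$. This principle is due to Evans and Hrushovski~\cite[Lem.~3.4.1]{EH}. We
derive it for our matroids from their group configuration theorems.

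Let $\Omega$ be an algebraically closed extension of $K=\Fbar$, and write $\cl(a)$
for the algebraic closure of $K(a)$ in~$\Omega$. A \emph{point} is an algebraically
closed intermediate field of transcendence degree $1$ over~$K$. All groups below
are connected, one-dimensional, defined over $K$, and written additively. The
following facts are proved in~\cite[Sec.~2]{EH}; see also~\cite{BY}.
\begin{enumerate}
\item[(EH1)] Suppose that six points $R_1,R_2,R_3,R_{12},R_{13},R_{23}$ form the
matroid $M(K_4)$, with lines $R_iR_jR_{ij}$ and $R_{12}R_{13}R_{23}$. Then there
are a group $G$ and $a_1,a_2,a_3\in G(\Omega)$ with $R_i=\cl(a_i)$ and
$R_{ij}=\cl(a_i-a_j)$.
\item[(EH2)] Let $a,b\in G(\Omega)$ be independent generic elements. Suppose that
$a',b'\in G'(\Omega)$ satisfy $\cl(a)=\cl(a')$, $\cl(b)=\cl(b')$, and
$\cl(a-b)=\cl(a'-b')$. Then there are isogenies $\phi\colon G\to G$ and
$\phi'\colon G'\to G$ such that $\phi(a)-\phi'(a')$ and $\phi(b)-\phi'(b')$ lie
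in~$G(K)$.
\end{enumerate}
Together they let us extend coordinates from any one line of a copy of $M(K_4)$:
\begin{enumerate}
\item[(EH3)] For six points as in (EH1), suppose that $R_1=\cl(a)$, $R_2=\cl(b)$,
and $R_{12}=\cl(a-b)$ with $a,b\in G(\Omega)$. Then there is $c\in G(\Omega)$ with
$R_3=\cl(c)$, $R_{13}=\cl(a-c)$, and $R_{23}=\cl(b-c)$.
\end{enumerate}
Indeed, take $a_1,a_2,a_3$ in a group $G'$ by (EH1), compare $(a,b)$ with
$(a_1,a_2)$ by (EH2), and choose $c$ with $\phi(c)=\phi'(a_3)$.

Non-zero endomorphisms of $G$ act bijectively on $G(\Omega)/G(K)$, which is
therefore a left $Q(G)$-vector space, and $\cl$ is well defined on it. For linear
combinations of independent generic elements, algebraic and linear dependence
agree~\cite[Sec.~2]{BCD}.

Given an elementary system $\Phi$, let $\Phi^+$ be obtained by adding, for each
variable $x\ne1$, four new variables $r,r',s,s'$ and the equations $s=xr$ and
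$s'=r'x$. In an infinite division ring, every strict solution of $\Phi$ extends to
one of $\Phi^+$, since each $r$ and $r'$ has to avoid only finitely many values.

\begin{lem}\label{lem:algebraic}
If $M(\Phi^+)$ is algebraic in characteristic $p$, then $\Phi$ has a solution in
$Q(G)$ for some connected one-dimensional group $G$ over~$\Fbar$.
\end{lem}

\begin{proof}
By~\cite{Lindstrom89}, we may take the representation over $K=\Fbar$, and we
regard the elements of the matroid as points. In the configuration of a product
$z=xy$, the points $P_0,P_\infty,O,B_i,B_j'$, together with the point of $L$ on
the line $B_iB_j'$, form a copy $N_{ij}$ of $M(K_4)$. Applying (EH1) to $N_{11}$
for one product, we get a group $G$ and elements $a,b$ with
\[
P_0=\cl(a),\qquad P_\infty=\cl(b),\qquad P_1=\cl(a-b).
\]

For any product $z=xy$, applying (EH3) to $N_{11}$ gives $c$ with $O=\cl(c)$,
$B_1=\cl(a-c)$, and $B_1'=\cl(b-c)$. Applying it to $N_{21}$, starting from the
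line $P_\infty OB_1'$, gives $a'$ with $P_0=\cl(a')$ and $P_x=\cl(a'-b)$.
Similarly, $N_{12}$ gives $b'$ with $P_\infty=\cl(b')$ and $P_y=\cl(a-b')$.

Every variable $x\ne1$ of $\Phi$ occurs in $\Phi^+$ both as a left and as a right
factor. Hence $P_x=\cl(a'-b)=\cl(a-b')$ for some such $a'$ and~$b'$. By (EH2),
$b'=\delta_xb$ in $G(\Omega)/G(K)$ for some non-zero $\delta_x\in Q(G)$. Thus
$P_x=\cl(a-\delta_xb)$ for all variables of $\Phi$, with $\delta_1=1$.

Now fix an equation of~$\Phi$. If it is a sum, then $A_1,A_3,A_4$ form a copy of
$M(K_4)$ with $P_0,P_\infty,P_x$. If it is a product, we use $N_{11}$. By (EH3),
the three points of this copy outside $L$ are closures of linear combinations of
$a$, $b$, and a third independent generic element~$c$. Each remaining point of the
configuration is the intersection of two distinct lines through points already of
this form:
\[
A_2=A_1P_\infty\cap A_3P_y,\qquad B_2=OP_0\cap B_1'P_x,\qquad
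B_2'=OP_\infty\cap B_1P_y.
\]
The two lines meet in the projective plane over $Q(G)$ spanned by $a,b,c$, and
distinct lines have at most one point in common. So these points also lie in that
plane. Lemma~\ref{lem:staudt}(3), applied to this single equation with $X=a$ and
$Y=-b$, shows that the $\delta_x$ satisfy it.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
The conditions are necessary by Proposition~\ref{prop:necessary}.

Suppose that (b) holds. Let $\Theta_A$ be the polynomial system consisting of the
equations of $\Phi_{C_L,C_A}$, together with equations providing inverses for its
variables and for their differences. Its solutions correspond to the strict
solutions of $\Phi_{C_L,C_A}$. Give $\Theta_A$ and $\Theta_\infty$ disjoint sets
of unknowns, and let $\Theta$ consist of all equations $fg=0$, where $f=0$ is in
$\Theta_A$ and $g=0$ is in~$\Theta_\infty$. Then $\Theta$ is solvable in a division
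ring exactly when $\Theta_A$ or $\Theta_\infty$ is. Let $\Phi$ be the union of
$\Phi_{C_L,C_F}$ and an elementary form of $\Theta$, sharing only the
variable~$1$, and put $M=M(\Phi^+)$.

By Lemma~\ref{lem:staudt}, $M$ is linear over any infinite division ring in which
$\Phi_{C_L,C_F}$ has a strict solution and $\Theta$ has a solution. By
Proposition~\ref{prop:system} and Lemma~\ref{lem:series}, this applies to a
sufficiently large field of characteristic $p$ if $p\in C_L$, to $\Fbar(F)$ if
$p\in C_A$, and to $\Fbar((F))$ if $p\in C_F$. Therefore
\[
C_L\subseteq\chi_L(M),\qquad C_A\subseteq\chi_A(M),\qquad C_F\subseteq\chi_F(M).
\]
Since $\Phi^+$ contains $\Phi_{C_L,C_F}$, Lemma~\ref{lem:staudt} and
Proposition~\ref{prop:system} show that the first and third inclusions are
equalities. In particular, $0\notin\chi_A(M)$ by (R2).

Let $p\in\chi_A(M)$. By Lemma~\ref{lem:algebraic}, $\Theta$ has a solution in
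$Q(G)$ for some group $G$ over~$\Fbar$. By Lemma~\ref{lem:series}, $\Theta_\infty$
has none, so $\Phi_{C_L,C_A}$ has a strict solution in the infinite division
ring~$Q(G)$. Then $M(\Phi_{C_L,C_A})$ is linear over $Q(G)$, and hence algebraic
in characteristic~$p$. Its algebraic characteristic set is $C_A$ by the proof of
Theorem~\ref{thm:flock}. Thus $p\in C_A$, which completes case~(b).

In case (a), the existence of a matroid is proved in~\cite{CV}. We adapt their
equations to obtain one of rank~$3$. Let $m_L$ and $m_A$ be the products of the
primes outside $C_L$ and $C_A$, so that $m_A$ divides~$m_L$. Let $\Phi$ be an
elementary form of
\[
m_Ax=1,\qquad m_Ly+ab-ba=1,\qquad u^3+u-1=0,
\]
and put $M=M(\Phi^+)$. These equations are solvable in an algebraically closed
field exactly when $m_L$ is non-zero in it, so $\chi_L(M)=C_L$. Consequently
$0\in\chi_A(M)$, and $\chi_F(M)=\PP$ by (R4). For a prime $p\in C_A$, the
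equations are solvable in $\Fbar(F)$, with $y=0$, $a=F$, and $b=\theta F^{-1}$ as
in Lemma~\ref{lem:series}. For $p\notin C_A$, the first equation has no solution
in $\Fbar(F)$. The third has none in the other rings $Q(G)$, since the cubic is
irreducible over $\QQ$ and their elements have degree at most~$2$. By
Lemma~\ref{lem:algebraic}, $\chi_A(M)=C_A$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:undecidable}}]
Given a Turing machine, let $S=\PP$ if it halts and $S=\emptyset$ if it does not.
From the machine we can compute a program enumerating $S$, and hence a Diophantine
definition of~$S$~\cite{Davis}. When $C_L$ is empty, every step from such a
definition to our matroids is algorithmic, since $n=1$ in
Proposition~\ref{prop:system}. We can therefore compute matroids of rank $3$ whose
triples of characteristic sets are $(\emptyset,S,S)$ and $(\emptyset,S,\PP)$. An
algorithm for any of the problems in the statement, applied to one of these two
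matroids, would decide whether the machine halts.
\end{proof}

\end{document}
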